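# Large characteristic subgroups with identities: a proof without orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khukhro, Klyachko, Makarenko and Melnikova proved that a multilinear identity of a large normal subgroup of a multi-operator group also holds in a large invariant subgroup, and they bounded the codimension of the latter. We prove this theorem, with the same bound, by defining the required subgroup through a formula that involves no endomorphisms and no choices. All that then needs proof is that certain families are nonempty. If the bound is not wanted, one extremal choice suffices. We also show that invariance under non-injective surjective endomorphisms requires a condition that the original proof uses tacitly and that holds in all its applications.

## 0. Introduction

Khukhro and Makarenko [KhM07a] proved that an outer commutator identity passes from a finite-index subgroup of a group to a characteristic finite-index subgroup. They obtained analogues for finite $p$-groups [KhM07b] and for algebras [KhM08]. Klyachko and Melnikova [KlM09] found a short proof for groups. The main theorem of [KhKMM09] carries it over to multi-operator groups with an abstract codimension, and Klyachko and Milentyeva [KlMi15] extended it to lattices.

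The last three papers share one argument, the simplest that we know of. It symmetrizes the given subgroup step by step. At each step it forms the orbit of the current subgroup, transports an identity along the orbit, and applies a lemma to the sum and the intersection of a finite part of the orbit. Two sequences of subgroups, and estimates for both, are carried along.

In this note nothing is symmetrized. We fill the arguments of the word one after another, each with the sum of *all* subgroups that fit there and are large enough. The identity and the estimate are built into this definition, and the result is invariant because the definition singles out no subgroup. The orbits, the second sequence and the separate lemma disappear. Two things are kept from [KlM09]: the passage through the arguments in turn, and the calculation that trades a sum in one argument for intersections in the others. For the existence statement alone, a lexicographically maximal tuple and a single such trade are enough.

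Some related results should be mentioned.

- The abelian case is classical [KaM82], and the nilpotent case is treated in [BrNa04].
- An abelian subgroup of index $n$ yields a characteristic abelian subgroup of index at most $n^2$; see [ChD89] for finite groups and [PSz02] in general. From Chermak and Delgado [ChD89] we borrow the principle that an extremal object, shown to be unique by taking sums and intersections, is characteristic.
- Combinatorial analogues have much better bounds [KlL21]. We do not improve the bound here.

The main theorem is proved in Section 3, and the variant without the estimate in Section 4. Section 5 contains an example showing that the statement in [KhKMM09] needs a small correction.

## 1. The results

Throughout, $f(x)=x(x+1)$, and $f^k$ is the $k$-th iterate of $f$, with $f^0(x)=x$. The best-known case of the main theorem is the following.

**Theorem 1** (cf. [KhM07a], [KlM09]). *Let $w$ be an outer commutator of weight $t$. Suppose that a group $G$ has a normal subgroup of finite index $n$ satisfying $w=1$. Then $G$ has a subgroup $H$, determined by $G$, $w$ and $n$ alone, which satisfies $w=1$, is mapped onto itself by every surjective endomorphism of $G$, and has*
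$$\log_2|G:H|\le f^{t-1}(\log_2 n).$$

Here an *outer commutator of weight $t$* is a commutator of $t$ distinct variables with any bracketing. The analogues for algebras, for finite $p$-groups and for smallness properties are listed after the main theorem.

The next two statements use the terms defined in Section 2. We compare tuples of subgroups *lexicographically*: of two different tuples, one is greater if, at the first place where they differ, its entry contains the entry of the other.

**Theorem 2.** *Let $w(x_1,\dots,x_t)$ be multilinear. If $w$ vanishes on some $t$-tuple of large subgroups, then among such tuples there is a lexicographically greatest one. The intersection of its entries is a large characteristic subgroup satisfying $w=0$.*

**Theorem 3.** *There is a ring with one additional unary operation, together with a class of large subgroups and a codimension on it, such that some large subgroup satisfies $xy=0$, but no large subgroup invariant under all surjective endomorphisms does.*

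**Remark.** The main theorem of [KhKMM09], as worded in the arXiv text, asserts invariance under all surjective endomorphisms for an arbitrary class of large subgroups. By Theorem 3 this is false. The proof given there uses condition $(*)$ below without stating it. The condition holds for all automorphisms, and it holds for all surjective endomorphisms in each application in [KhKMM09]. Apart from making it explicit, we change neither the hypotheses nor the conclusions.

## 2. Multi-operator groups

We use the setting of [KhKMM09]. An *$\Omega$-group* [Kur62] is a group $(G,+)$, possibly non-commutative, with a set $\Omega$ of finitary operations, each of which sends $(0,\dots,0)$ to $0$. Groups, rings and algebras are examples. Normal subgroups are those of $(G,+)$, while endomorphisms must also respect $\Omega$.

Let $w(x_1,\dots,x_t)$ be an element of the free algebra of a variety $\mathcal V$ of $\Omega$-groups. For normal subgroups $A_1,\dots,A_t$ of $G\in\mathcal V$, the normal subgroup generated by the values $w(a_1,\dots,a_t)$ with $a_i\in A_i$ is denoted by $w(A_1,\dots,A_t)$. It is monotone in each argument. If it is zero, then so is $w(\varphi(A_1),\dots,\varphi(A_t))$ for every surjective endomorphism $\varphi$. We call $w$ *multilinear* if, in each argument and in every $G\in\mathcal V$,
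$$w(\dots,A+A',\dots)=w(\dots,A,\dots)+w(\dots,A',\dots).$$
Outer commutators and multilinear polynomials have this property.

A family $\mathcal C$ of normal subgroups of $G$ is a *class of large subgroups* if

- **(L1)** it is closed under finite sums, finite intersections and images under surjective endomorphisms;
- **(L2)** the sum of any nonempty subfamily is the sum of finitely many members of that subfamily.

By (L2), ascending chains in $\mathcal C$ terminate. A *codimension* is a function $\operatorname{codim}\colon\mathcal C\to\mathbb R$ such that

- **(C0)** $\operatorname{codim}X\le\operatorname{codim}Y$ whenever $X\supseteq Y$;
- **(C1)** $\operatorname{codim}\varphi(X)\le\operatorname{codim}X$ for every surjective endomorphism $\varphi$;
- **(C2)** $\operatorname{codim}(X\cap Y)\le\operatorname{codim}X+\operatorname{codim}Y$;
- **(C3)** the sum of a nonempty family $\mathcal N\subseteq\mathcal C$ is the sum of at most $1+\max_{X\in\mathcal N}\operatorname{codim}X$ of its members.

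Taking $X=Y$ in (C2) shows that codimensions are nonnegative. We need (C3) only for finite families.

The condition on a surjective endomorphism $\varphi$ mentioned above is
$$A\in\mathcal C\ \text{ and }\ \varphi(A)\subseteq A\quad\Longrightarrow\quad\varphi(A)=A.\tag{$*$}$$
It holds whenever $\mathcal C$ is closed under preimages by $\varphi$, and so, by (L1), for every automorphism. This is the usual Hopf argument: the chain $A\subseteq\varphi^{-1}(A)\subseteq\varphi^{-2}(A)\subseteq\dots$ terminates, and applying $\varphi^{n+1}$ to $\varphi^{-n}(A)=\varphi^{-n-1}(A)$ gives $\varphi(A)=A$.

## 3. Main theorem

**Main theorem.** *Let $G$ be an $\Omega$-group in a variety $\mathcal V$, let $\mathcal C$ be a class of large subgroups of $G$, and let $w(x_1,\dots,x_t)$ be multilinear. Suppose that $w(N,\dots,N)=0$ for some $N\in\mathcal C$. Then there is $H\in\mathcal C$ with $w(H,\dots,H)=0$ and $\varphi(H)=H$ for every surjective endomorphism $\varphi$ satisfying $(*)$. In particular, $H$ is characteristic. If a codimension is given on $\mathcal C$, then*
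$$\operatorname{codim}H\le f^{t-1}(\operatorname{codim}N).$$

**Proof.** Put $H_0=G$ and $c=\operatorname{codim}N$. (If no codimension is given, omit all inequalities.) For $k=1,\dots,t$, let $H_k$ be the sum of all $X\in\mathcal C$ such that
$$X\subseteq H_{k-1},\qquad w(H_1,\dots,H_{k-1},X,\dots,X)=0,\qquad \operatorname{codim}X\le f^{k-1}(c).\tag{$1_k$}$$

Such subgroups exist. For $k=1$, take $N$. If they exist for some $k$, use (L2) to write $H_k=X_1+\dots+X_r$, where the $X_i$ satisfy $(1_k)$ and $r$ is least possible. Then $H_k\in\mathcal C$, and $r\le f^{k-1}(c)+1$ by (C3). The subgroup $Y=X_1\cap\dots\cap X_r$ satisfies $(1_{k+1})$, because multilinearity and (C2) give
$$w(H_1,\dots,H_k,Y,\dots,Y)\subseteq\sum_{i=1}^r w(H_1,\dots,H_{k-1},X_i,\dots,X_i)=0,\qquad \operatorname{codim}Y\le r f^{k-1}(c)\le f^k(c).$$

For $k=t$ the first relation reads $w(H_1,\dots,H_t)=0$. Since $H=H_t$ lies in every $H_k$, it satisfies the identity. Since it contains a solution of $(1_t)$, it satisfies the estimate.

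Finally, if $\varphi$ maps each of $H_0,\dots,H_{k-1}$ onto itself, then by (L1) and (C1) it sends solutions of $(1_k)$ to solutions of $(1_k)$. Hence $\varphi(H_k)=H_k$ by $(*)$. ∎

**Remark.** The subgroup $H$ depends on $N$ only through the number $c$. To obtain one $H$ that serves all codimensions on $\mathcal C$, impose the inequality in $(1_k)$ for each of them. The proof is unchanged.

Theorems 1–4 of [KhKMM09] arise from the following choices. The first row also gives our Theorem 1.

| $G$ | $\mathcal C$ | $\operatorname{codim}X$ |
|---|---|---|
| a group | normal subgroups of finite index | $\log_2\lvert G:X\rvert$ |
| an algebra over a field | subspaces, or left, right or two-sided ideals, of finite codimension | $\dim G/X$ |
| a finite $p$-group | all normal subgroups | $\operatorname{rank}G/X$ |
| a group | normal subgroups $X$ such that $G/X$ has a given smallness property | none |

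A *smallness property* is an abstract property of groups that passes to quotients and to subdirect products of two groups, and that implies the maximality condition for normal subgroups.

In the first two rows, (C3) holds because each summand that enlarges the sum lowers its codimension by at least one. In the third row it follows from the Burnside basis theorem. All four classes are closed under preimages, since $G/\varphi^{-1}(X)\cong G/X$ for surjective $\varphi$. So in all four cases $H$ is invariant under every surjective endomorphism.

## 4. Proof of Theorem 2

Call a tuple in $\mathcal C^t$ *null* if $w$ vanishes on it. Ascending chains terminate in $\mathcal C$, hence also in $\mathcal C^t$ with the lexicographic order. So there is a maximal null tuple $(A_1,\dots,A_t)$.

Let $(B_1,\dots,B_t)$ be another null tuple, and let $k$ be the first place where the two differ. By multilinearity, the tuple
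$$(A_1,\dots,A_{k-1},\ A_k+B_k,\ A_{k+1}\cap B_{k+1},\dots,A_t\cap B_t)$$
is null. Maximality gives $B_k\subsetneq A_k$. Thus $(A_1,\dots,A_t)$ is the greatest null tuple.

Apply this to $B_i=\varphi(A_i)$, where $\varphi$ satisfies $(*)$. Since $\varphi(A_k)\subsetneq A_k$ is impossible, $\varphi$ fixes the tuple. Hence $H=A_1\cap\dots\cap A_t$ is large, $\varphi$-invariant, and satisfies $w(H,\dots,H)=0$. ∎

**Remark.** This proves the main theorem without its estimate, and in particular the theorem of [KhM07a] in qualitative form. The greatest tuple itself admits no estimate. For a finite group and $w=[x,y]$ it is $(G,Z(G))$, and dihedral groups have an abelian subgroup of index two and a centre of arbitrarily large index. This is why the inequality is included in $(1_k)$.

## 5. Non-injective endomorphisms

In this section we prove Theorem 3. It is not needed for the preceding proofs. All vector spaces are over $\mathbb F_2$.

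**The ring.** Let $S$ be a space of countably infinite dimension, let $0\ne d_0\in S$, and let $A\ne B$ be hyperplanes of $S$ not containing $d_0$. Form $U$ by adjoining new basis vectors $d_1,d_2,\dots$ to $S$, and put $D=\langle d_0,d_1,\dots\rangle$. Then $U=A\oplus D=B\oplus D$. Set
$$Z=(U\otimes U)/(A\otimes A+B\otimes B),\qquad G=U\oplus Z,\qquad K=S\oplus Z.$$
Define $(u+z)(u'+z')$ to be the class of $u\otimes u'$ in $Z$. The additional operation is the linear map $\sigma$ with $\sigma(K)=0$ and $\sigma(d_i)=d_{i-1}$ for $i\ge1$. Thus
$$Z=G^2,\qquad K=\ker\sigma,\qquad D=\sigma(G),\qquad K+D=G,\qquad K\cap D=\langle d_0\rangle.$$

We have $d_0^2\ne0$. Indeed, take linear forms $\lambda,\mu$ on $U$ with $\lambda(A)=\mu(B)=0$ and $\lambda(d_0)=\mu(d_0)=1$. Then $\lambda\otimes\mu$ vanishes on $A\otimes A+B\otimes B$ but not on $d_0\otimes d_0$.

**The class.** Let $\mathcal C$ consist of the subspaces $X$ with $Z\subseteq X\subseteq K$ and $\dim K/X<\infty$. These are $\sigma$-invariant ideals. Property (L2) and closure under finite sums and intersections are clear.

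A surjective endomorphism $\varphi$ satisfies $\varphi(Z)=Z$, $\varphi(D)=D$ and $\varphi(K)\subseteq K$. From $G=\varphi(K)+D$ we get $K=\varphi(K)+\langle d_0\rangle$. So $\varphi(K)$ has codimension at most one in $K$, and (L1) follows.

Put $\operatorname{codim}X=1+\dim G/(X+D)$. Property (C0) is clear, and (C1) follows from $\varphi(X)+D=\varphi(X+D)$. This function equals $\dim K/X$ if $d_0\notin X$, and $1+\dim K/X$ otherwise, which gives (C2) and (C3).

**The identity.** The subgroup $N=A\oplus Z\in\mathcal C$ satisfies $xy=0$.

Let $\alpha$ be any linear bijection of $A$ onto $A$ or onto $B$. Define $\varphi\colon U\to U$ by
$$\varphi(a+d)=\alpha(a)+\sigma(d)\qquad(a\in A,\ d\in D).$$
This map is surjective and commutes with $\sigma$. Since $\varphi(S)=\alpha(A)$, the map $\varphi\otimes\varphi$ sends all of $S\otimes S$ into $A\otimes A+B\otimes B$. It therefore acts on $Z$, and $\varphi$ extends to a surjective endomorphism of $G$.

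Suppose that $H\in\mathcal C$ is invariant under all surjective endomorphisms. As $A$ is infinite-dimensional, $H$ contains a nonzero $a\in A$. By varying $\alpha$, we can make $\varphi(a)$ any nonzero vector of $A$ or of $B$. Hence $H\supseteq A+B=S$, so $d_0\in H$, and $H$ does not satisfy $xy=0$. ∎

**Remark.** The example locates the gap. In the notation of [KhKMM09], the second step of the proof needs $w(\varphi(N_1),\dots,\varphi(N_1),G_1)=0$. The first step gives this only with $\varphi(G_1)$ in the last argument. In our example $G_1=K$, while $\varphi(K)=\alpha(A)\oplus Z\ne K$. The same correction applies to the main theorem of [KlMi15] for semigroups of endomorphisms. The applications in that paper use automorphisms and are unaffected.
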